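# Generalized and nonlocal symmetries of multidimensional Boussinesq equations with general nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lie point symmetries of the (2+1)-dimensional Boussinesq equation with an arbitrary nonlinearity were recently classified. We extend this classification to symmetries of every order and to symmetries involving nonlocal variables, in any number of transverse dimensions and for any even polynomial dispersion of order at least four. We prove that, in every differential covering, a solution of the linearized equation that satisfies one further differential relation is the characteristic of a point symmetry. We then show that there are no nontrivial recursion operators and find all local conservation laws. Finally, we prove that every Bäcklund transformation preserving the independent variables is affine.

## 1 Introduction

This paper concerns the (2+1)-dimensional Boussinesq equation

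$$u_{tt}=u_{xx}+u_{yy}+u_{xxxx}+[f(u)]_{xx}\tag{1.1}$$

and the wider family

$$\Box u=P(\partial_x)u+[F(u)]_{xx},\qquad P(\xi)=\sum_{i=2}^{l}p_i\xi^{2i},\qquad l\ge2,\quad p_l\neq0 .\tag{1.2}$$

The independent variables are $x$ and $z=(z^1,\dots,z^n)$, with $z^1=t$ and $n\ge2$. We write $\Box=g^{ab}\partial_a\partial_b$, where $g=\mathrm{diag}(1,\pm1,\dots,\pm1)$. The $p_i$ are real, and $F$ is smooth with $F''\ne0$ on the interval considered. Eq. (1.1) is the case $\Box=\partial_t^2-\partial_y^2$, $P=\xi^4$, $F=f+u$.

Johnson [1] derived (1.1) with quadratic $f$ as a model of obliquely colliding water waves. Moleleki and Khalique [2] applied Lie's method to that case. Anco, Gandarias and Recio [3] found the point symmetries of the potential equation with a power nonlinearity, together with the associated conservation laws. Feng, Tian and Zhang [4] used Painlevé expansions to study nonlocal symmetries and Bäcklund transformations in the quadratic case. The closest work is that of Gönül and Özemir [5]. They showed that the point symmetry algebra of (1.1) has dimension four, rising to five for certain exponential, logarithmic and power nonlinearities.

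Point symmetries need not exhaust the symmetries of an equation. Higher local symmetries have been excluded for some multidimensional equations, such as the nonlinear Poisson equation [6]. Even that leaves the main question open, because the higher symmetries of the Kadomtsev–Petviashvili (KP) equation and its relatives are nonlocal. Mikhailov and Yamilov [7] introduced quasi-local functions to accommodate them; see also [8].

Here we restrict neither the order nor the kind of nonlocal variable. Our main result, Theorem 1, says that a solution $Q$ of the linearization of (1.2) in any covering is, locally, of one of two kinds. Either $Q$ is the general solution of the linearized equation, subject to no further relation, or $Q$ is the characteristic of a Lie point symmetry. The first kind exists for every equation and carries no information.

The proof adapts an idea of Zakharov and Schulman [9], who showed by perturbation theory that additional integrals of motion give additive invariants of resonant wave interactions. We derive an exact condition of this type for principal symbols on an arbitrary background. No expansion in the amplitude and no analyticity are needed.

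Section 2 derives the classification and lists the canonical equations. Section 3 applies it to generalized symmetries, nonlocal symmetries, recursion operators and conservation laws. Section 4 treats Bäcklund transformations.

## 2 Symmetry Algebra and Canonical Equations

We use the standard framework of [10, 11].

### 2.1 Determining equation

Call a derivative *parametric* if it involves at most one differentiation in $t$. The infinite prolongation $\mathcal E$ of (1.2) has as coordinates $x$, $z$ and the parametric derivatives of $u$. A *covering* has at most countably many further coordinates, called nonlocal variables. It carries commuting vector fields $D_x,D_a$ that extend the total derivatives. Each function and each open set that we consider involves finitely many coordinates. A *constant* is a function killed by all total derivatives, such as a spectral parameter.

Put

$$L_0=\Box-P(D_x),\qquad L=L_0-D_x^2\circ F'(u).$$

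A *shadow* is a smooth function $Q$ on a covering that satisfies the determining equation

$$LQ=0.\tag{2.1}$$

The characteristic of a generalized symmetry is a shadow, and so is the $u$-component of a nonlocal symmetry.

Functions are *dependent on an open set $O$* if some finite set of their parametric derivatives, together with $x$ and $z$, has linearly dependent differentials at every point of $O$. This holds whenever these quantities satisfy a relation $G=0$ with nonvanishing gradient. Functions are *independent* if they are dependent on no nonempty open set.

Throughout Section 2, $Q_1,\dots,Q_s,Q$ are shadows such that

$$u,Q_1,\dots,Q_s\ \text{are independent},\qquad u,Q_1,\dots,Q_s,Q\ \text{are dependent on }O.\tag{2.2}$$

The case $s=0$ concerns symmetries, and the case $s=1$ concerns recursion operators.

We first pass to a field of coefficients. Choose a maximal family $\mathcal U$ of nonempty open sets that contains $O$ and is closed under finite intersections. Let $\hat K$ be the ring of smooth functions defined on members of $\mathcal U$, two functions being identified if they agree on a member. By maximality, either $\{\varphi\ne0\}\in\mathcal U$ or $\varphi$ vanishes on a member. Thus $\hat K$ is a field.

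Finitely many identities in $\hat K$ hold simultaneously on a nonempty open subset of $O$. Since $O$ may be replaced by any of its nonempty open subsets, our conclusions will hold locally on a dense open subset of $O$.

Let $\delta$ be the exterior derivative modulo $dx$ and $dz$. It commutes with the total derivatives, which act on forms as Lie derivatives. Let $\hat M$ be the $\hat K$-span of all derivatives of $\delta u,\delta Q_j,\delta Q$, and choose a basis $\delta b_i$ among these forms. Then

$$K=\{\varphi\in\hat K:\ \delta\varphi\in\hat M\}$$

is a subfield closed under total derivatives. It contains all smooth functions of $x,z,u,Q_j,Q$. If $\delta\varphi=\sum\varphi_i\,\delta b_i$, then $\sum\delta\varphi_i\wedge\delta b_i=0$, and Cartan's lemma gives $\varphi_i\in K$. Hence $\delta$ maps $K$ into $M=\bigoplus_iK\,\delta b_i$.

Let $\mathcal D$ be the ring of total differential operators with coefficients in $K$. The $\mathcal D$-module $M$ is generated by $\theta=\theta_0=\delta u$, $\theta_j=\delta Q_j$ and $\delta Q$. Applying $\delta$ to (1.2) and (2.1) gives

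$$L\theta=0,\qquad L\theta_j=D_x^2(F''Q_j\theta)\quad(j\ge1).\tag{2.3}$$

### 2.2 Orders and symbols

Give $D_x$ weight $1$ and each $D_a$ weight $l$. Write $|A|$ for the weighted order of $A\in\mathcal D$. If $|A|\le d$, let $\sigma_d(A)$ be its part of weight $d$, written as a polynomial in $k=(\xi,\zeta_1,\dots,\zeta_n)$. Put $\sigma(A)=\sigma_{|A|}(A)$. Then

$$\Omega:=\sigma(L)=g^{ab}\zeta_a\zeta_b-p_l\xi^{2l}.$$

Since $n\ge2$, the polynomial $\zeta_1^2-\Omega$ is not a square. So $\Omega$ is irreducible over the algebraic closure $\bar K$. Let $\Sigma$ be the hypersurface $\Omega=0$, with function field $K(\Sigma)$. The set

$$S=\{A\in\mathcal D\setminus\{0\}:\ \Omega\nmid\sigma(A)\}$$

is closed under products. The next lemma is a known fact about filtered rings [12], and we include a proof.

**Lemma 1.** *For $A\in S$ and $B\in\mathcal D$ there are $A_1\in S$ and $B_1\in\mathcal D$ with $A_1B=B_1A$.*

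*Proof.* We may assume $B\neq0$. Filter $X=\mathcal D/\mathcal DA$ by the images $X_j$ of the operators of order at most $j$. Commutators lower the order, so $AX_j\subset X_{j+|A|-1}$.

Let $\bar B$ be the class of $B$. The graded module of $\mathcal D\bar B$, for the induced filtration, is a submodule of a cyclic $K[k]$-module. It is therefore generated by the symbols of finitely many elements $G_i\bar B$. Choose $j_0\ge0$ with all $|G_i|\le j_0$. By induction on $j$, each element of $\mathcal D\bar B\cap X_j$ equals $C\bar B$ with $|C|\le j+j_0$.

Thus $A^i\bar B=C\bar B$ with $|C|\le i|A|-i+|B|+j_0$. For large $i$, the operator $A_1=A^i-C$ has symbol $\sigma(A)^i$, and $A_1B\in\mathcal DA$. ∎

By Lemma 1, the elements of a module that are sent into a given submodule by some operator in $S$ again form a submodule.

Call an operator *reduced* if it has degree at most one in $D_t$. Nonzero reduced operators lie in $S$. Every $B$ can be divided by $L$:

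$$B=CL+B^0,\qquad B^0\text{ reduced},\qquad |C|\le|B|-2l,\qquad |B^0|\le|B|.$$

By (2.2) and (2.3), each element $\omega$ of $M'=\sum_{j=0}^s\mathcal D\theta_j$ is uniquely $\sum B_j\theta_j$ with $B_j$ reduced. Define $|\omega|=\max|B_j|$. For $d\ge|\omega|$, let $\sigma_d(\omega)\in K(\Sigma)^{s+1}$ have components $\sigma_d(B_j)|_\Sigma$. The right sides of (2.3) have order at most $2<2l$, so

$$\sigma_{|A|+d}(A\omega)=\sigma(A)\,\sigma_d(\omega).\tag{2.4}$$

The dependence in (2.2) gives a nonzero reduced $A$ with $A\,\delta Q\in M'$. Hence every $\omega\in M$ satisfies $A\omega\in M'$ for some $A\in S$. Set

$$|\omega|=|A\omega|-|A|,\qquad \sigma_d(\omega)=\sigma_{|A|+d}(A\omega)/\sigma(A).$$

By Lemma 1, any two elements of $S$ have a common left multiple in $S$. So these definitions do not depend on $A$, and $\sigma_d$ is additive. Applying $A_1B=B_1A$ to $\omega$ shows that (2.4) holds on all of $M$.

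The elements of order $-\infty$ are those killed by an operator in $S$. Let $N$ be the quotient of $M$ by these elements. Then $M'$ embeds in $N$, and every nonzero element of $N$ has an integer order and a nonzero symbol. From now on $\delta$ takes values in $N$.

Call $\varphi\in K$ *inert* if $\delta\varphi=0$ in $N$. The inert functions form a subfield closed under total derivatives. Since $D_x\in S$, every function killed by a power of $D_x$ is inert.

We shall need a transport formula. If $\omega\in N$ and $|\omega|\le d$, then

$$|L\omega|\le d+2l-1,\qquad \sigma_{d+2l-1}(L\omega)=\Omega_\xi\,D_x\sigma_d(\omega).\tag{2.5}$$

Here $\Omega_\xi=-2lp_l\xi^{2l-1}$, and $D_x$ acts on coefficients. Indeed, because $l\ge2$, the commutator $[L,B]$ has order at most $|B|+2l-1$, with symbol $\Omega_\xi D_x\sigma(B)$ at that order. Together with (2.3), this proves (2.5) on $M'$. The identity $AL\omega=LA\omega-[L,A]\omega$ extends it to $N$. Formula (2.5) is unchanged if an operator of order at most $2$ is added to $L$.

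Finally, give $N\otimes_KN$ the product filtration, and let total derivatives act by the Leibniz rule. The symbol of $\omega\otimes\omega'$ is the matrix with entries $\sigma(\omega)_i(k)\,\sigma(\omega')_j(k')$, where $(k,k')\in\Sigma\times\Sigma$. Every finite-dimensional subspace of $N$ has a basis with linearly independent symbols. Expanding in such a basis shows that every nonzero tensor has a nonzero symbol.

An operator $A$ multiplies the symbol of a tensor by $\sigma(A)(k+k')$. The sum map on $\Sigma\times\Sigma$ is dominant, since two general points have different tangent planes. So this factor is nonzero for every $A\ne0$, even if $A\notin S$. Therefore

$$|AT|=|A|+|T|,\qquad \sigma(AT)=\sigma(A)(k+k')\,\sigma(T)\qquad(A\ne0,\ T\neq0).\tag{2.6}$$

### 2.3 Resonance conditions

A *resonance* is a triple $k,k',k''\in\Sigma(\bar K)$ with $k''=k+k'$. An identity holds *on generic resonances* if there is a polynomial $G$, not divisible by $\Omega$, such that it holds on all resonances with $G(k)G(k')G(k'')\ne0$.

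**Lemma 2.** *Such resonances exist for every $G$. Let $r\in K(\Sigma)$ be weighted homogeneous, and let $\beta\in K$. Suppose that one of the following identities holds on generic resonances.*

*(a) If $r(k)+r(k')-r(k'')=\beta$, then $r$ equals $\tau^a\zeta_a$, $\chi\xi$ or $\mu$, with coefficients in $K$.*

*(b) If $r(k')=r(k'')$, then $r\in K$.*

*(c) If $\beta\,r(k)r(k')=r(k'')$, with $\beta\ne0$ and $r$ of weight $0$, then $r\in K$.*

*Proof.* First let $n=2$. After a linear change of $\zeta$ over $\bar K$, the surface $\Sigma$ is $\pi\varpi=\xi^{2l}$. Use $(\xi,\pi)$ as coordinates. The points

$$k=(\varepsilon\xi,\gamma\pi),\qquad k'=((1-\varepsilon)\xi,(1-\gamma)\pi),\qquad k''=(\xi,\pi)$$

form a resonance when $\varepsilon^{2l}/\gamma+(1-\varepsilon)^{2l}/(1-\gamma)=1$, that is,

$$\gamma^2-\big(1+\varepsilon^{2l}-(1-\varepsilon)^{2l}\big)\gamma+\varepsilon^{2l}=0 .$$

For small $\varepsilon>0$ there are two real roots,

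$$\gamma_1=2l\varepsilon+O(\varepsilon^2),\qquad \gamma_2=\frac{\varepsilon^{2l-1}}{2l}+O(\varepsilon^{2l}).$$

For fixed $\varepsilon$ and general $(\xi,\pi)$, all three points satisfy $G\neq0$. So the assumed identity is an identity of rational functions of $(\xi,\pi)$.

If $r$ has weight $d$, expand $\xi^{-d}r$ as a Laurent series in $\pi/\xi^l$. In case (a), every nonconstant monomial $\xi^i\pi^j$ occurring in $r$ must satisfy

$$\varepsilon^i\gamma^j=1-(1-\varepsilon)^i(1-\gamma)^j.\tag{2.7}$$

For $\gamma=\gamma_1$, the left side has exact order $\varepsilon^{i+j}$ and the right side is $(i+2lj)\varepsilon+O(\varepsilon^2)$. For $\gamma=\gamma_2$, the left side has exact order $\varepsilon^{i+(2l-1)j}$ and the right side is $i\varepsilon+O(\varepsilon^2)$. Hence

$$\big(i+2lj=0\ \text{ or }\ i+j=1\big)\quad\text{and}\quad\big(i=0\ \text{ or }\ i+(2l-1)j=1\big).$$

The four combinations give the monomials $1,\varpi,\pi,\xi$. This proves (a).

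In case (b), the right side of (2.7) vanishes for both roots, so $i=j=0$.

In case (c), let $r\ne0$. Comparing lowest terms shows that the series begins with the constant $1/\beta$. The next nonzero monomial would satisfy (2.7) and have weight $0$, which is impossible.

Now let $n>2$. The $\zeta$-components of two general points of $\Sigma$ span a nondegenerate plane. The case $n=2$ applies to the part of $\Sigma$ over this plane, and it proves (b) and (c). In case (a), it shows that $r$ is constant if $d=0$, that $r/\xi$ is constant if $d=1$, and that $r=0$ if $d\notin\{0,1,l\}$. If $d=l$, then $r$ takes a single value over a general $\zeta$, so it is a rational function of $\zeta$. This function is additive and hence linear.

The coefficients lie in $K$ because $r$ is defined over $K$ and $1,\xi,\zeta_a$ are linearly independent on $\Sigma$. ∎

We next show that the determining equation produces identities of this form. Let $V,h\in K$ and $\tilde L=L_0-D_x^2\circ V$. Let $U_0,\dots,U_s$ be reduced operators with inert coefficients. Suppose that a nonzero $\eta\in N$, of order $d$ and symbol $(r_0,\dots,r_s)$, satisfies

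$$\tilde L\eta=\sum_{j=0}^sW_j\theta_j,\qquad W_0=D_x^2\circ h-U_0,\qquad W_j=-U_j\quad(j\ge1).\tag{2.8}$$

Define the tensors

$$T=\delta V\otimes\eta+\delta h\otimes\theta,\qquad T_0=F''\theta\otimes\theta,$$

$$T_j=F''(\theta\otimes\theta_j+\theta_j\otimes\theta)+F'''Q_j\,\theta\otimes\theta\quad(j\ge1).$$

**Lemma 3.** *If $e\ge\max(d,|T|)$, then on generic resonances*

$$\sigma_e(T)(k,k')=\sum_{j=0}^s\sigma_e(\eta)_j(k'')\,\sigma_0(T_j).\tag{2.9}$$

*Proof.* Map the free $\mathcal D$-module with basis $\mathbf e,\mathbf e_0,\dots,\mathbf e_s$ to $N$ by $\mathbf e\mapsto\eta$ and $\mathbf e_j\mapsto\theta_j$. Call the elements of the kernel relations. Define an additive map $\rho\mapsto\dot\rho\in N\otimes N$ by

$$\varphi D^\alpha\mathbf e\mapsto\delta\varphi\otimes D^\alpha\eta,\qquad \varphi D^\alpha\mathbf e_j\mapsto\delta\varphi\otimes D^\alpha\theta_j .$$

This map commutes with total derivatives. It sends $\varphi\rho$ to $\varphi\dot\rho+\delta\varphi\otimes\omega$, where $\omega$ is the image of $\rho$ in $N$. It is therefore $\mathcal D$-linear on relations.

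Write $A\eta=\sum B_j\theta_j$ with $A\in S$ and $B_j$ reduced. Then $|B_j|\le|A|+d$. We have the relations

$$\rho=A\mathbf e-\sum B_j\mathbf e_j,\qquad \rho_*=\tilde L\mathbf e-\sum W_j\mathbf e_j,$$

$$\rho_0=L\mathbf e_0,\qquad \rho_j=L\mathbf e_j-(D_x^2\circ F''Q_j)\,\mathbf e_0\quad(j\ge1).$$

They satisfy $\dot\rho_*=-D_x^2T$ and $\dot\rho_j=-D_x^2T_j$ for $j\ge0$.

By Lemma 1, $A_1\tilde L=L_1A$ with $A_1\in S$. Then $\sigma(L_1)=\sigma(A_1)\Omega/\sigma(A)$, which is divisible by $\Omega$. The relation

$$A_1\rho_*-L_1\rho=\sum_j(L_1B_j-A_1W_j)\,\mathbf e_j$$

does not involve $\mathbf e$. Reduce it by the $\rho_j$, dividing by $L$ first for $j\ge1$ and then for $j=0$. The remainders vanish by the independence in (2.2). Thus

$$A_1\rho_*-L_1\rho=\sum_jC_j\rho_j .$$

The $W_j$ are reduced, so (2.5) and (2.8) give $|W_j|<d+2l$. Comparing terms of order $|A_1|+d+2l$, we obtain

$$|C_j|\le|A_1|+d,\qquad \sigma_{|A_1|+d}(C_j)\big|_\Sigma=\sigma(A_1)\,r_j .$$

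Applying the dot map now gives

$$L_1\dot\rho=\sum_jC_jD_x^2T_j-A_1D_x^2T .$$

The right side has order at most $|A_1|+2+e$. Take symbols of this order. By (2.6), the left side gives either $0$ or $\sigma(L_1)(k+k')\,\sigma(\dot\rho)$. The entries of $\sigma(\dot\rho)$ are finite sums of products $\varphi(k)\psi(k')$, so they are regular on generic resonances. The factor $\sigma(L_1)(k'')$ vanishes there. Hence the symbol of the right side vanishes on generic resonances. Dividing it by $(\xi'')^2\sigma(A_1)(k'')$ gives (2.9). ∎

**Lemma 4.** *Suppose in addition that $|\delta V-F''\theta|<0$ and $\delta h=F''\eta+h_0\theta$ with $h_0\in K$. Then $r_j\in K$ for $j\ge1$, and $r_0$ equals $\tau^a\zeta_a$, $\chi\xi$ or $\mu$. In particular $d\in\{l,1,0\}$.*

*Proof.* If $d<0$, the $(0,0)$ entry of (2.9) with $e=0$ gives $h_0=0$. So $|T|\le d$ in every case, and we may take $e=d$.

For $j\ge1$, the $(0,j)$ entry reads $F''r_j(k')=F''r_j(k'')$. Lemma 2(b) gives $r_j\in K$. The $(0,0)$ entry then says that $r_0(k)+r_0(k')-r_0(k'')$ is a fixed element of $K$, and Lemma 2(a) applies. ∎

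### 2.4 Symmetry algebra

We now solve (2.1) under assumption (2.2). Call

$$Z=Yu+\sum_{j\ge1}c_jQ_j,\qquad Y=\tau^aD_a+\chi D_x+\mu,$$

*admissible* if its coefficients lie in $K$ and satisfy

$$D_x\tau^a=D_x^2\chi=D_x\mu=D_xc_j=0 .$$

These coefficients are inert, and sums of admissible expressions are admissible. Put $\lambda=D_x\chi$ and $\kappa=2D_t\tau^1$. Define $U_0=[L_0,Y]-\kappa L_0$ and $U_j=[\Box,c_j]$. Explicitly,

$$\begin{aligned}U_0={}&2g^{ab}(D_a\tau^c)D_bD_c-\kappa\Box+2g^{ab}(D_a\chi)D_bD_x+\sum_{i=2}^l(\kappa-2i\lambda)p_iD_x^{2i}\\&+(\Box\tau^b+2g^{ab}D_a\mu)D_b+(\Box\chi)D_x+(\Box\mu),\\ U_j={}&2g^{ab}(D_ac_j)D_b+(\Box c_j).\end{aligned}\tag{2.10}$$

By the choice of $\kappa$, these operators are reduced. Using (1.2) and the identity $(Y+\kappa)D_x^2=D_x^2(Y+\kappa-2\lambda)$, we find

$$LZ=U_0u+\sum_{j\ge1}U_jQ_j+D_x^2\big[(\kappa-2\lambda+\mu)F-\mu uF'\big].\tag{2.11}$$

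Let $\nu=Q-Z$ and $\eta=\delta\nu$. Applying $\delta$ to $L\nu=-LZ$ gives (2.8) with

$$V=F',\qquad h=(\nu+\mu u)F''-(\kappa-2\lambda)F'.$$

Here $\delta h=F''\eta+h_0\theta$ for some $h_0\in K$. Thus Lemma 4 applies whenever $\eta\ne0$. By (2.5),

$$\Omega_\xi\,D_xr_j=\sigma_{d+2l-1}(W_j).\tag{2.12}$$

Both sides have degree at most one in $\zeta_1$, so (2.12) is an identity of polynomials. There are three cases.

**(i)** If $d=l$, then $r_0=\hat\tau^a\zeta_a$ and the other $r_j$ vanish. Since $|W_0|\le2l<3l-1$, we get $D_x\hat\tau^a=0$.

**(ii)** If $d=1$, then $r_0=\hat\chi\xi$ and the other $r_j$ vanish. By (2.10), $D_x$ kills the coefficients of $\sigma_{2l}(W_0)$. Hence $D_x^2\hat\chi=0$.

**(iii)** If $d=0$, then $r_0=\hat\mu$ and $r_j=\hat c_j$. No $W_j$ contains the term $D_x^{2l-1}$. Hence $D_x\hat\mu=D_x\hat c_j=0$.

In each case the hatted coefficients define an admissible expression, and adding it to $Z$ lowers the order of $\eta$. Starting from $Z=0$, we reach $\eta=0$ after at most three steps, because Lemma 4 excludes negative orders.

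Now $\nu$ is inert, and (2.8) forces all the reduced operators $W_j$ to vanish. The operator $U_0$ has no $D_x^2$ term, so $h=0$. Consequently every $U_j$ vanishes. From (2.10) we read off

$$D_ac_j=D_a\chi=0,\qquad(\kappa-2i\lambda)p_i=0\quad(2\le i\le l),\qquad D_a\tau_b+D_b\tau_a=\kappa g_{ab},$$

where indices are lowered with $g$.

Thus $c_j$, $\lambda$ and $\chi-\lambda x$ are constants, and $\kappa=2l\lambda$. If $\lambda\neq0$, then $P=p_l\xi^{2l}$. The functions $\tau^a-l\lambda z^a$ satisfy Killing's equations. Differentiating these and permuting indices shows that all second total derivatives of $\tau^a$ vanish. Therefore

$$\chi=\lambda x+m^0,\qquad \tau^a=l\lambda z^a+m^{ab}z_b+m^a,$$

with constants $m^0$, $m^a$ and $m^{ab}=-m^{ba}$. The equation $h=0$ becomes

$$\nu+\mu u=(2l-2)\lambda\,F'/F''.\tag{2.13}$$

If $\lambda\ne0$, applying $\delta$ to (2.13) shows that $(F'/F'')'$ is inert. Applying $\delta$ again gives $(F'/F'')''=0$.

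Conversely, take real coefficients satisfying these conditions. By (2.11), $L(Yu+\nu)$ is $D_x^2$ of a function of $u$ whose derivative is $-h=0$. We have proved the following result.

**Theorem 1.** *Let $Q_1,\dots,Q_s,Q$, with $s\ge0$, be shadows in an arbitrary covering of (1.2), and assume (2.2). Then, near each point of a dense open subset of $O$,*

$$Q=\sum_{j=1}^sc_jQ_j+m^0u_x+(m^a+m^{ab}z_b)u_a+\lambda\Big(xu_x+lz^au_a+(2l-2)\frac{F'}{F''}\Big),\tag{2.14}$$

*where $c_j$, $m^0$, $m^a$, $m^{ab}=-m^{ba}$ and $\lambda$ are constants. Moreover:*

*(i) The terms with $m^0$, $m^a$, $m^{ab}$ correspond to the point symmetries $\partial_x$, $\partial_a$ and $z_a\partial_b-z_b\partial_a$. These are admitted for all $P$ and $F$.*

*(ii) The constant $\lambda$ vanishes unless $P=p_l\xi^{2l}$ and $F'/F''$ is affine in $u$ near the point. In that case the last term corresponds to the point symmetry*

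$$X=x\partial_x+lz^a\partial_a-(2l-2)\frac{F'}{F''}\,\partial_u .$$

### 2.5 Canonical classes of equations

Integrating the condition that $F'/F''$ be affine gives three classes, up to an additive constant in $F$. Here $\alpha\ne0$.

| Class | $F(u)$ | $F'/F''$ |
|---|---|---|
| Exponential | $\alpha e^{\beta u}$, $\beta\neq0$ | $1/\beta$ |
| Logarithmic | $\alpha\ln\lvert u+\beta\rvert$ | $-(u+\beta)$ |
| Power | $\alpha\lvert u+\beta\rvert^q$, $q\ne0,1$ | $(u+\beta)/(q-1)$ |

The classification in [5] is the special case of Theorem 1 in which the equation is (1.1), $s=0$, and $Q$ is assumed from the start to come from a point transformation. The quadratic case listed separately there is $q=2$.

**Remark 1.** None of the following hypotheses can be dropped.

- *Dependence.* In the tangent covering, whose nonlocal variables are the parametric derivatives of a solution of (2.1), that solution is itself a shadow.
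- *Nonlinearity.* If $F''=0$, then $Q=u_{xx}$ is a symmetry.
- *Transverse dimension.* For $n=1$, the family contains the classical Boussinesq equation, which has an infinite hierarchy of symmetries [10].
- *Dispersion.* For $P=0$, consider $u_{ty}=(e^u)_{xx}$, written in light-cone coordinates, with the covering $v_x=u$, $v_{ty}=(e^u)_x$. The function $Q=u_tv_t+v_{tt}$ satisfies $Q_y=(e^uv_t)_{xx}$. Hence $Q_{ty}=(e^uQ)_{xx}$, and $Q$ is a nonlocal shadow.

## 3 Higher Symmetries and Conservation Laws

### 3.1 Generalized symmetries

A shadow $Q$ on $\mathcal E$ itself satisfies (2.2) with $s=0$. Constants on $\mathcal E$ are locally real numbers. By Theorem 1, $Q$ is locally a polynomial of degree at most two in the coordinates on a dense open set. Its third derivatives therefore vanish everywhere. On a connected domain, $Q$ is then a single such polynomial.

**Corollary 1.** *Every generalized symmetry of (1.2), of any order, is equivalent to a point symmetry. The symmetry algebra has dimension $\tfrac12n(n+1)+2$ if $P=p_l\xi^{2l}$ and $F$ belongs to one of the classes of Section 2.5. Otherwise it has dimension $\tfrac12n(n+1)+1$.*

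### 3.2 Nonlocal symmetries and recursion operators

Condition (2.2) holds automatically for the usual nonlocal variables. Start from the covering whose nonlocal variables are the parametric derivatives of $s$ solutions $Q_1,\dots,Q_s$ of (2.1). For $s=0$ this is $\mathcal E$. Enlarge it by finitely or countably many steps of the following types, adjoining new functions together with their derivatives.

**(A)** Adjoin a function $w$ satisfying a differential equation in $w$ and the earlier variables, whose linearization in $w$ has weighted principal symbol nowhere divisible by $\Omega$. This includes $D_x^{-1}$, $D_a^{-1}$ and $\Box^{-1}$, nested to any depth. In particular it includes the quasi-local functions of [7].

**(B)** Adjoin a finite vector $w$ satisfying $D_1w=G_1$ and $D_2w=G_2$, where the $G_i$ depend on earlier variables, on $w$ and on finitely many $x$-derivatives of $w$. This includes all finite-dimensional coverings, spectral parameters, and eigenfunctions of Lax pairs of KP type.

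The new functions may satisfy further equations, provided that the result is a covering.

**Corollary 2.** *In any covering built by steps (A) and (B), every shadow has the form (2.14) locally on a dense open set.*

*Proof.* Fix any nonempty open set and a family $\mathcal U$ containing it. Work with operators over $\hat K$, for which Lemma 1 also holds. Let $\Gamma$ be the module of forms that some operator in $S$ sends into the module generated by $\theta_0,\dots,\theta_s$. If $A\in S$ and $A\omega\in\Gamma$, then $\omega\in\Gamma$.

We show by induction on the steps that $\delta w\in\Gamma$. In case (A), apply $\delta$ to the equation for $w$.

In case (B), fix a component $w^p$. Modulo $\Gamma$, the $(J+1)(J+2)/2$ forms $D_1^iD_2^j\delta w^p$ with $i+j\le J$ lie in the span of $O(J)$ forms $D_x^i\delta w^{p'}$. For large $J$, some nonzero operator in $D_1,D_2$ therefore sends $\delta w^p$ into $\Gamma$. Its symbol does not involve $\xi$, so it lies in $S$.

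Hence $\delta Q\in\Gamma$ for every shadow $Q$. Choose $A\in S$ sending $\delta Q$ into the module generated by the $\theta_j$. Since $L\,\delta Q=D_x^2(F''Q\theta)$, we may replace $A$ by its reduced remainder, which is nonzero. Thus (2.2) holds on a member of $\mathcal U$, and Theorem 1 applies. ∎

For $s=0$, this says that every nonlocal symmetry in such a covering acts on $u$ as a point symmetry. The additional generators $\varphi(y\pm t)\partial_v$ found in [3] for the potential $v_x=u$ have $Q=0$, in agreement with this.

A recursion operator can be viewed as a relation between two solutions of the linearized equation [13]. It produces a shadow $Q$ from a general solution $Q_1$ of (2.1). Taking $s=1$ gives $Q=c_1Q_1$ plus a point symmetry. This holds whenever $u,Q_1,Q$ are dependent, and in particular whenever the nonlocalities are of types (A) and (B). Thus (1.2) has only trivial recursion operators.

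### 3.3 Conservation laws

Eq. (1.2) is in Kovalevskaya form with respect to $x$. A local conservation law is therefore determined, up to a trivial one, by the restriction $\Lambda$ of its multiplier to $\mathcal E$ [10, Theorem 4.26]. This function satisfies the adjoint equation

$$L_0\Lambda=F'D_x^2\Lambda .\tag{3.1}$$

Applying $D_x^2$ shows that $Q=D_x^2\Lambda$ is a generalized symmetry. By Corollary 1, $\delta Q=Y\theta$, where $Y$ has differential order at most one.

Write $\delta\Lambda=B\theta$ with $B$ reduced. Then $D_x^2B=Y$. If $B\ne0$, the principal symbol of the left side is a nonzero multiple of $\xi^2$, which is impossible. So $B=Y=0$, and (2.14) gives $Q=0$. Thus $\Lambda=a(z)+x\,b(z)$, and (3.1) becomes $\Box a=\Box b=0$. Each such $\Lambda$ is a multiplier, as the formula below shows.

**Corollary 3.** *Every local conservation law of (1.2), of any order, is locally equivalent to*

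$$g^{ab}D_a(\Lambda u_b-\Lambda_bu)-D_x(\Lambda D_xH-\Lambda_xH)=0,\qquad H=F(u)+\sum_{i=2}^lp_iD_x^{2i-2}u,$$

*where $\Lambda=a(z)+x\,b(z)$ and $\Box a=\Box b=0$. No nonlinearity admits any others.*

## 4 Bäcklund Transformations

Let $\tilde u$ be a function on a covering of (1.2) that satisfies $L_0\tilde u=D_x^2\tilde F(\tilde u)$, where $\tilde F$ is smooth and may be linear. We call this a *Bäcklund transformation preserving the independent variables* if $\tilde u$ by itself is independent, while $u,\tilde u$ are dependent on an open set $O$. Thus each function is a general solution of its own equation, and the two are linked by a differential relation.

The constructions of Sections 2.1–2.3 apply with $s=0$ and $\tilde u$ in place of $Q$, since they did not use the equation for $Q$. Put $\eta=\delta\tilde u$ and $V=\tilde F'(\tilde u)$. Then $\tilde L\eta=0$.

We have $\eta\ne0$ in $N$. Otherwise some $A\in S$ would kill $\delta\tilde u$. So would its nonzero reduced remainder modulo $\tilde L$, contradicting the independence of $\tilde u$. Let $\eta$ have order $d$ and symbol $r$.

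Apply Lemma 3 with $h=U_0=0$, so that $T=\tilde F''\eta\otimes\eta$.

- If $\tilde F''=0$ or $d<0$, the choice $e=d$ gives $F''r(k'')=0$.
- If $\tilde F''\ne0$ and $d>0$, the choice $e=2d$ gives $r(k)r(k')=0$.

Both identities fail on generic resonances. Hence $\tilde F''\ne0$, $d=0$, and

$$\tilde F''\,r(k)r(k')=F''r(k'').$$

By Lemma 2(c), $r=\mu:=F''/\tilde F''$. Formula (2.5) gives $D_x\mu=0$, so $\mu$ is inert.

The form $\eta_1=\eta-\mu\theta$ has negative order and satisfies

$$\tilde L\eta_1=D_x^2(h\theta)-[\Box,\mu]\theta,\qquad h=\mu(\tilde F'-F').$$

Here $\delta V=F''\theta+\tilde F''\eta_1$ and $\delta h=F''\eta_1$. Lemma 4 therefore forces $\eta_1=0$. The coefficient of $D_x^2$ then gives $h=0$, that is, $\tilde F'(\tilde u)=F'(u)$.

It follows that locally $\tilde u=\varphi(u)$, with $\varphi'=\mu$. The equation $D_x\mu=0$ reads $\varphi''u_x=0$, so $\varphi$ is affine. We have proved the following.

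**Theorem 2.** *Every Bäcklund transformation of (1.2) preserving the independent variables has, locally on a dense open subset of $O$, the form*

$$\tilde u=\mu u+\nu,\qquad \tilde F(\mu u+\nu)=\mu F(u)+\mathrm{const},$$

*with real $\mu\ne0$ and $\nu$. In particular, $\tilde F$ cannot be linear. For quadratic $F$, the only such transformation of the equation to itself is the identity.*

## 5 Conclusion

For every nonlinearity, the four- or five-dimensional algebra found in [5] is the full algebra of generalized symmetries of (1.1). It also accounts for every nonlocal shadow that obeys a relation beyond the linearized equation. The same description holds throughout the family (1.2), and it determines the recursion operators and local conservation laws. The same method determines the Bäcklund transformations that preserve the independent variables.

These results concern structures defined on the general solution. They do not exclude constructions whose auxiliary equations restrict $u$, such as conditional symmetries or truncated Painlevé expansions.
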